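\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{example}[lema]{Example}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Oe}{\mathcal O_{\epsilon}(G)}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Ga}{\Gamma}
\newcommand{\GA}{\mathbb G_a}
\newcommand{\GM}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Prime Hopf algebras of GK-dimension one]
{Prime Hopf algebras of GK-dimension one that are not
commutative-by-finite}
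\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Liu conjectured that a prime affine Hopf algebra of
Gelfand--Kirillov dimension one, over an algebraically closed field of
characteristic zero, is an extension of the coordinate algebra of a
connected algebraic group by a finite-dimensional Hopf algebra. We
disprove the conjecture. We construct infinitely many such Hopf
algebras, including a pointed one, whose only commutative normal Hopf
subalgebra is the ground field.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
Let $k$ be an algebraically closed field of characteristic zero. This
paper is concerned with the structure of prime affine Hopf algebras of
Gelfand--Kirillov dimension one over $k$. They are the noncommutative
counterparts of the connected groups $\GA$ and $\GM$, and they are
finite modules over their centers \cite{SW}. Their classification was
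begun by Lu, Wu and Zhang \cite{LWZ}. For those of finite global
dimension it was continued by Brown and Zhang \cite{BZ} and completed by
Wu, Liu and Ding \cite{WLD}. Liu \cite{Li} then classified those that
have a character of order equal to the PI degree whose invariant
components are domains. He also found examples of Clifford type outside
this class. See \cite{BZ2} for a survey.

All these Hopf algebras have a common shape, and Liu proposed that it is
general \cite[Section 7]{Li}.

\begin{conj}[Liu]
Every prime affine Hopf algebra $H$ of GK-dimension one fits into an
exact sequence of Hopf algebras
\begin{equation}\label{eq:liu}
1\to \Oc(\Ga)\to H\to \overline H\to 1,
\end{equation}
where $\Ga$ is a connected algebraic group of dimension one and
$\dim\overline H<\infty$.
\end{conj}

In particular $H$ would be \emph{commutative-by-finite}, that is, a
finite module over a commutative normal Hopf subalgebra, and the theory
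of Brown and Couto \cite{BC} would apply to it. Brown \cite{Br} had asked
whether every affine noetherian PI Hopf algebra has this property. Gelaki
and Letzter \cite{GL} gave a prime counterexample, of GK-dimension two.
To our knowledge, the prime case of dimension one has remained open.

We show that the conjecture is false. It remains false if $\Ga$ is
allowed to be disconnected. It also remains false if $\Ga$ is kept
connected but $\Oc(\Ga)$ is not required to be normal.

\smallbreak
Our method comes from the work of Andruskiewitsch and Garc\'\i a
\cite{AG} on quantum subgroups of $\Oe$. They push out a central exact
sequence along an arbitrary embedding of algebraic groups, and they
analyse a quantum subgroup through its classical part and its
finite-dimensional part. We use their pushout to cut a tensor power of a
quantum group down to dimension one, along a subgroup on which the cyclic
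permutation of the factors acts faithfully. We then adjoin this
permutation and apply a Drinfeld twist. The twist leaves the algebra
prime, but makes the classical part disconnected. An analysis in the
manner of \cite{AG}, for subalgebras instead of quotients, shows that no
other classical part exists.

That twisting can destroy normal Hopf subalgebras was observed for finite
groups by Nikshych \cite{Ni} and by Galindo and Natale \cite{GN}. In
dimension one there are two difficulties. The algebra has to be prime,
and the component group acts on the identity component through a cyclic
group, which carries no nontrivial twist. We deal with the second by
pairing this cyclic group with a group-like element that comes from the
finite-dimensional part.

\subsection{Statement of the main result}
Let $\A$ be an algebra with a central subalgebra $\Oc(L)$, where $L$ is
an affine variety. The \emph{fiber} of $\A$ at $p\in L$ is
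$\A(p)=\A/\mathfrak m_p\A$.

\begin{definition}\label{def:datum}
A \emph{cyclic datum} is a collection $\D=(\A,L,\Ga,\alpha,\sigma,g)$
such that
\begin{itemize}
\item $\A$ is a Hopf algebra, $L$ is an affine algebraic group, and $\A$
is free of finite rank over a central Hopf subalgebra $\Oc(L)$.
\item $\Ga$ is $\GA$ or $\GM$, and $\alpha$ is an automorphism of $\Ga$
of finite order $n\ge2$.
\item $\sigma:\Ga\to L$ is an injective homomorphism of algebraic groups,
and for some $\gamma\in\Ga$ the fiber $\A(\sigma(\gamma))$ is a matrix
algebra $M_m(k)$.
\item $g\in\A$ is group-like, $g^n=1$, and the image of $g$ in $\A(1)$
has order $n$.
\end{itemize}
\end{definition}

We write $\Ga_\alpha=\Ga\rtimes\langle\alpha\rangle$. This group is either
$\GA\rtimes\mu_n$ or the orthogonal group $O_2$.

\begin{mtheorem}\label{thm:main}
To every cyclic datum $\D$ there is attached a Hopf algebra $H=H_\D$ with
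the following properties.
\begin{enumerate}
\item[$(a)$] $H$ is affine, noetherian and prime, of GK-dimension one and
PI degree $nm^n$.
\item[$(b)$] $H$ is a finite module over a Hopf subalgebra isomorphic to
$\Oc(\Ga_\alpha)$. Every infinite-dimensional commutative Hopf subalgebra
of $H$ contains a Hopf subalgebra isomorphic to $\Oc(\Ga_\alpha)$.
\item[$(c)$] The only commutative normal Hopf subalgebra of $H$ is $k$.
\end{enumerate}
\end{mtheorem}

We also give a counterexample that can be checked on its own. Let $E$ be
the Hopf algebra generated by group-like elements $a,s$ and an element
$x$, with
\begin{equation}\label{eq:E}
\begin{gathered}
a^2=s^2=(as)^4=1,\qquad x^2=0,\qquad ax=-xa,\qquad (sas)x=x(sas),\\
\Delta(x)=x\ot1+a\ot x.
\end{gathered}
\end{equation}

\begin{mtheorem}\label{thm:liu}
Liu's conjecture is false. More precisely:
\begin{enumerate}
\item[$(a)$] Each of the groups $O_2$ and $\GA\rtimes\mu_n$, $n\ge2$, is
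the group $\Ga_\alpha$ of a cyclic datum.
\item[$(b)$] The pointed Hopf algebra $E$ has the properties listed in
Theorem \ref{thm:main}, with PI degree $8$ and with the group
$\GA\rtimes\mu_2$.
\item[$(c)$] Let $H'$ be a Hopf algebra whose category of comodules is
tensor equivalent to that of $E$ or of some $H_\D$. Then $H'$ has no Hopf
subalgebra isomorphic to $\Oc(\GA)$ or $\Oc(\GM)$.
\end{enumerate}
\end{mtheorem}

By part $(c)$, the conjecture fails even up to cocycle deformation.

In Section \ref{sec:constr} we construct $H_\D$, prove that $H_\D$ and $E$
are prime, and give examples of cyclic data, some of them built from
$\Oe$. In Section \ref{sec:determ} we study the commutative Hopf
subalgebras and finish the proofs of both theorems.

\subsection{Conventions}
We use Sweedler's notation $\Delta(h)=h_{(1)}\ot h_{(2)}$, write $S$ for
the antipode, and put $B^+=B\cap\ker\eps$. A normal Hopf subalgebra is in
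particular stable under the action $\ad(h)(y)=h_{(1)}yS(h_{(2)})$, and
this is all that we use about normality. Commutative Hopf algebras over
$k$ are reduced. The Hopf subalgebras of $\Oc(M)$, for an affine
algebraic group $M$, are the algebras $\Oc(M/N)$ with $N$ closed and
normal. See \cite{Mo,Wa}.

Let $R$ be an algebra that is free of finite positive rank over a central
subalgebra $B$. Consider the determinant of the natural map
\begin{equation}\label{eq:az}
R\ot_BR^{\mathrm{op}}\to\End_B(R),
\end{equation}
which is defined up to a unit. For a homomorphism from $B$ to a field
$F$, the algebra $R\ot_BF$ is central simple over $F$ if and only if the
image of this determinant in $F$ is nonzero.

\subsection{Commutative normal Hopf subalgebras of a prime Hopf algebra}
Our obstruction to normality is the following lemma. Compare \cite{BC}
for the commutative-by-finite case. We make no finiteness assumption on
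the subalgebra.

\begin{lema}\label{lem:idem}
Let $H$ be a prime noetherian Hopf algebra and $A$ a commutative normal
Hopf subalgebra. Then $0$ and $1$ are the only idempotents of $A$.
\end{lema}

\begin{proof}
As $H$ has no infinite family of orthogonal idempotents, $A$ has finitely
many idempotents. Let $f$ be the largest one in $A^+$. It is enough to
show that $f=0$.

Let $V\subseteq H$ be a finite-dimensional subcoalgebra and put
$W=\ad(V)(f)$, a finite-dimensional subspace of $A^+$. For $h\in V$,
$$\ad(h)(f)=\ad(h)(f^2)=\ad(h_{(1)})(f)\,\ad(h_{(2)})(f),$$
so $W\subseteq W^2$. Thus $WA$ is a finitely generated idempotent ideal
of the commutative ring $A$, and so it is generated by an idempotent.
This idempotent lies in $A^+$, whence $W\subseteq fA$. Since $V$ is
arbitrary,
$$hf=\ad(h_{(1)})(f)\,h_{(2)}\in fH\qquad\text{for all }h\in H.$$
Therefore $(1-f)Hf=0$. But $H$ is prime and $f\neq1$, so $f=0$.
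\end{proof}

\subsection{Two lemmas on extensions}
Both lemmas are well known. The first goes back to Takeuchi \cite{Ta}.

\begin{lema}\label{lem:coinv}
Let $B$ be a subalgebra of a Hopf algebra $H$ with
$\Delta(B)\subseteq B\ot H$. Assume that $B$ is a direct summand of $H$
as a right $B$-module, and let $\pi:H\to H/HB^+$ be the quotient map. If
$(\pi\ot\id)\Delta(h)=\pi(1)\ot h$, then $h\in B$.
\end{lema}

\begin{proof}
For $y\in H$ and $b\in B^+$ we have, in $H\ot_BH$,
$$y_{(1)}b_{(1)}\ot S(b_{(2)})S(y_{(2)})
=y_{(1)}\ot b_{(1)}S(b_{(2)})S(y_{(2)})=0.$$
Hence $\pi(y)\ot y'\mapsto y_{(1)}\ot S(y_{(2)})y'$ is a well-defined map
from $(H/HB^+)\ot H$ to $H\ot_BH$. Applied to the hypothesis, it gives
$h\ot1=1\ot h$. Let $p:H\to B$ be a right $B$-linear projection. Applying
$y\ot y'\mapsto p(y)y'$, we get $p(h)=h$.
\end{proof}

\begin{lema}\label{lem:simple}
Let $Q$ be a central simple algebra of degree $d$ over a field $F$. Let
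$R=\bigoplus_{i=0}^{n-1}Q\theta^i$ be a ring containing $Q$, where $\theta$
is a unit that normalizes $Q$ and induces on $F$ an automorphism of order
$n$. Then $R$ is central simple of degree $nd$ over $F^\theta$.
\end{lema}

\begin{proof}
Choose $t\in F$ with $n$ distinct conjugates $t_i=\theta^it\theta^{-i}$.
Conjugation by $t$ is left $F$-linear on $R$, and it acts on $Q\theta^i$
by the scalar $t/t_i$. These scalars are distinct. Hence the center of
$R$ lies in $Q$, and so equals $F^\theta$. For the same reason a nonzero
ideal meets some $Q\theta^i$. It then meets $Q$, and so contains $1$.
Finally, $\dim_{F^\theta}R=n^2d^2$.
\end{proof}

\section{Constructing prime Hopf algebras}\label{sec:constr}

We fix a cyclic datum $\D$ and a primitive $n$-th root of unity $\xi$. We
write $B=\Oc(\Ga)$ and let $F$ be its field of fractions. The
construction has three steps: a pushout, a smash product and a twist.

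\subsection{First step}
The Hopf algebra $\A^{\ot n}$ is free of rank $m^{2n}$ over its central
Hopf subalgebra $\Oc(L^n)$. Consider the closed embedding of groups
$$\Ga\to L^n,\qquad
\gamma\mapsto\big(\sigma(\gamma),\sigma\alpha(\gamma),\dots,
\sigma\alpha^{n-1}(\gamma)\big).$$
Let $\mathcal J$ be the kernel of its transpose $\Oc(L^n)\to B$. Then
$\mathcal J\A^{\ot n}$ is a Hopf ideal. As in \cite[Section 2.2]{AG}, we
form the pushout
$$K=\A^{\ot n}/\mathcal J\A^{\ot n}\simeq\A^{\ot n}\ot_{\Oc(L^n)}B.$$

\begin{lema}\label{lem:K}
\begin{enumerate}
\item[$(a)$] $B$ is a central Hopf subalgebra of $K$. The $B$-module $K$
is free of rank $m^{2n}$ and has $B$ as a direct summand.
\item[$(b)$] $Q=K\ot_BF$ is central simple of degree $m^n$ over $F$.
\item[$(c)$] $K$ has a Hopf algebra automorphism $\vartheta$ of order $n$
such that $\vartheta(b)=b\circ\alpha$ for $b\in B$.
\item[$(d)$] $K$ has a group-like element $u$ of order $n$ such that
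$\vartheta(u)=u$.
\end{enumerate}
\end{lema}

\begin{proof}
$(a)$ Freeness is preserved by base change, so $B$ embeds in $K$. The
element $1$ is nonzero in every fiber. It is therefore unimodular, and it
spans a direct summand.

$(b)$ By \eqref{eq:az}, the set $U$ of those $\gamma$ for which
$\A(\sigma(\gamma))$ is a matrix algebra is open in $\Ga$. It is not
empty, and $\Ga$ is irreducible, so there is a point
$\gamma\in\bigcap_i\alpha^{-i}(U)$. The fiber
$$K(\gamma)\simeq\bigotimes_{i=0}^{n-1}\A(\sigma\alpha^i(\gamma))$$
is then a matrix algebra. Hence the determinant of \eqref{eq:az} for $K$
is nonzero, and $Q$ is central simple.

$(c)$ Index the factors of $\A^{\ot n}$ by $\ZZ/n$, and consider the Hopf
algebra automorphism that moves the $i$-th factor to the place $i+1$. A
function $\varphi\in\Oc(L)$ in the place $i$ has image
$\varphi\circ\sigma\circ\alpha^i$ in $B$. So the automorphism preserves
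$\mathcal J$ and induces $b\mapsto b\circ\alpha$ on $B$. Let $\vartheta$
be the induced automorphism of $K$. Then $\vartheta^n=\id$, and
$\vartheta|_B$ has order $n$.

$(d)$ Let $u$ be the class of $g\ot\dots\ot g$. It is fixed by
$\vartheta$ and $u^n=1$. Its image in $K(1)=\A(1)^{\ot n}$ has order $n$.
\end{proof}

\subsection{Second step}
Let $H_0=K\#k\langle\theta\rangle$ be the smash product Hopf algebra in
which $\theta$ is a group-like element of order $n$ and
$\theta y\theta^{-1}=\vartheta(y)$ for $y\in K$.

\begin{prop}\label{prop:prime}
The algebra $H_0$ is affine, noetherian and prime, of GK-dimension one
and PI degree $nm^n$. It has $B$ as a direct summand as a right
$B$-module, and $H_0B^+$ is a two-sided ideal of finite codimension.
\end{prop}

\begin{proof}
The invariant subalgebra $B^\vartheta$ is an affine domain of dimension
one, with field of fractions $F^\vartheta$. It is central in $H_0$, and
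$H_0$ is a finitely generated torsion-free module over it. Hence $H_0$ is
affine and noetherian, of GK-dimension one. It embeds in its central
localization
$$H_0\ot_{B^\vartheta}F^\vartheta=\bigoplus_{i=0}^{n-1}Q\theta^i,$$
which is central simple of degree $nm^n$ by Lemmas \ref{lem:K} and
\ref{lem:simple}. So $H_0$ is prime, of PI degree $nm^n$.

The remaining claims follow from $H_0=\bigoplus_i\theta^iK$ and Lemma
\ref{lem:K}~$(a)$, because $B^+$ is central in $K$ and stable under
$\vartheta$.
\end{proof}

The Hopf algebra $H_0$ still fits into a sequence \eqref{eq:liu}. In the
last step we change its coproduct only.

\subsection{Third step}
The elements $\theta$ and $u$ commute. For $i\in\ZZ/n$, let
$f_i\in k\langle\theta\rangle$ be the primitive idempotent with
$\theta f_i=\xi^if_i$, and put
$$J=\sum_{i\in\ZZ/n}f_i\ot u^i,\qquad
J^{-1}=\sum_{i\in\ZZ/n}f_i\ot u^{-i}.$$
Since $\Delta(f_i)=\sum_jf_j\ot f_{i-j}$, we have
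$(\Delta\ot\id)(J)=J_{13}J_{23}$. Likewise
$(\id\ot\Delta)(J)=J_{12}J_{13}$. All these factors commute, so
$$J_{12}\,(\Delta\ot\id)(J)=J_{23}\,(\id\ot\Delta)(J).$$
Also $(\eps\ot\id)(J)=1=(\id\ot\eps)(J)$. Thus $J$ is a Drinfeld twist.

\begin{definition}
$H_\D$ is the Hopf algebra with underlying algebra $H_0$, the same
counit, and the coproduct $\Delta^J(h)=J\Delta(h)J^{-1}$.
\end{definition}

\begin{prop}\label{prop:C}
The subalgebra $C=B[u]$ is a Hopf subalgebra of $H_\D$ isomorphic to
$\Oc(\Ga_\alpha)$, and $\Delta^J(B)\subseteq B\ot C$.
\end{prop}

\begin{proof}
The $n$ primitive idempotents of $k\langle u\rangle$ commute with $B$,
and $K$ is torsion-free over $B$. Hence $C\simeq B\ot k\langle u\rangle$
as algebras. We identify $C$ with the algebra of functions on
$\Ga\times\ZZ/n$, with $u(\gamma,r)=\xi^r$.

For $b\in B$ write $b=\sum_jb^{[j]}$, where
$\vartheta(b^{[j]})=\xi^jb^{[j]}$. Then $f_ib^{[j]}=b^{[j]}f_{i-j}$.
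Since $u$ commutes with $B$, we obtain
$$J(b^{[j]}\ot1)J^{-1}=b^{[j]}\ot u^j,\qquad J(1\ot b)J^{-1}=1\ot b.$$
Using Sweedler's notation for the untwisted coproduct of $B$, this gives
$$\Delta^J(b)=\sum_j(b_{(1)})^{[j]}\ot u^jb_{(2)},\qquad
\Delta^J(u)=u\ot u.$$
So $\Delta^J(B)\subseteq B\ot C$, and $C$ is a subbialgebra. The value of
$\Delta^J(b)$ at a pair of points $(\gamma,r)$, $(\gamma',r')$ is
$$\sum_j\xi^{jr'}(b_{(1)})^{[j]}(\gamma)\,b_{(2)}(\gamma')
=\vartheta^{r'}(b_{(1)})(\gamma)\,b_{(2)}(\gamma')
=b\big(\alpha^{r'}(\gamma)\gamma'\big).$$
Hence the coproduct of $C$ is dual to the law
$$(\gamma,r)(\gamma',r')=\big(\alpha^{r'}(\gamma)\gamma',\,r+r'\big),$$
which defines a group isomorphic to $\Ga_\alpha$. A bialgebra map between
Hopf algebras preserves antipodes, so $C$ is a Hopf subalgebra.
\end{proof}

\subsection{Examples of cyclic data}
The first two examples start from Hopf algebras of the infinite Taft and
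generalized Liu types, which appear in \cite{LWZ,BZ}.

\begin{example}\label{ex:add}
Let $n\ge2$. Let $\A$ be generated by a group-like element $g$ and an
element $w$, with
$$g^n=1,\qquad gw=\xi wg,\qquad \Delta(w)=w\ot1+g\ot w.$$
The element $w^n$ is central, and it is primitive by the quantum binomial
formula. The $w^ig^j$, $0\le i,j<n$, form a basis of $\A$ over
$k[w^n]=\Oc(\GA)$. The fiber at a nonzero point is a symbol algebra over
$k$, so it is $M_n(k)$. Take $\Ga=L=\GA$, $\sigma=\id$ and
$\alpha(\gamma)=\xi\gamma$. This is a cyclic datum with
$\Ga_\alpha=\GA\rtimes\mu_n$, and $H_\D$ has PI degree $n^{n+1}$.
\end{example}

\begin{example}\label{ex:mult}
Let $\A$ be generated by a central group-like element $v^{\pm1}$, a
group-like element $g$ and an element $w$, with
$$g^2=1,\qquad gw=-wg,\qquad w^2=1-v^2,\qquad
\Delta(w)=w\ot1+gv\ot w.$$
The coproduct is well defined, because
$$\Delta(w)^2=w^2\ot1+v^2\ot w^2=1\ot1-v^2\ot v^2.$$
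The elements $1,g,w,wg$ form a basis of $\A$ over
$k[v^{\pm1}]=\Oc(\GM)$, and the fiber is $M_2(k)$ wherever $v^2\ne1$. Take
$\Ga=L=\GM$, $\sigma=\id$ and $\alpha(\gamma)=\gamma^{-1}$. This is a
cyclic datum with $\Ga_\alpha=O_2$, and $H_\D$ has PI degree $8$.
\end{example}

The next example is not needed for Theorem \ref{thm:liu}. It shows that
the quantum groups studied in \cite{AG} also yield counterexamples.

\begin{example}
Let $G$ be a simple, simply connected complex algebraic group of rank
$r$ whose Weyl group has longest element $w_0=-1$. Let $\epsilon$ be a
primitive $\ell$-th root of unity, where $\ell>1$ is odd and prime to the
bad primes of $G$. We use three known facts \cite{DL,En}; see also
\cite{BGo} and \cite[III.7]{BG}.
\begin{enumerate}
\item[(i)] $\Oe$ is free of finite rank over its central Hopf subalgebra
$\Oc(G)$.
\item[(ii)] If $p$ lies in the open double Bruhat cell, then $\Oe(p)$ is
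a product of $\ell^r$ matrix algebras.
\item[(iii)] Let $b_i$ and $c_i$ be the two matrix coefficients of the
$i$-th fundamental representation that join its highest and lowest
weights. For $p$ as in (ii), the elements $b_ic_i^{\ell-1}$ are central
units of $\Oe(p)$.
\end{enumerate}
The $\ell$-torsion subgroup $T$ of the maximal torus acts on $\Oe$ by
conjugation. This is an action by Hopf algebra automorphisms, and it is
trivial on $\Oc(G)$. Put $\A=\Oe\#\mathbb CT$ and $L=G$.

The element $b_ic_i^{\ell-1}$ has weight $\pm4\varpi_i$ modulo $\ell$,
and these weights generate the character group of $T$. So the center of
$\Oe(p)$, which has dimension $|T|$, is the regular representation of
$T$. Thus $T$ permutes the blocks simply transitively, and $\A(p)$ is a
matrix algebra.

Let $\sigma$ be the restriction of the standard principal homomorphism
$SL_2\to G$ to a subgroup $\GA$ that is neither upper nor lower
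triangular. Its image meets the open double Bruhat cell, because the
nontrivial element of the Weyl group of $SL_2$ is sent to $w_0$. With
$\alpha(\gamma)=\epsilon\gamma$ and any $g\in T$ of order $\ell$, we get a
cyclic datum.
\end{example}

\subsection{A pointed example}
We turn to the Hopf algebra $E$ of \eqref{eq:E}. Put $b=sas$, $c=ab$ and
$y=sxs$. The dihedral group $\mathbb D=\langle a,s\rangle$ of order $8$
acts on
$$R=k\langle x,y\rangle/(x^2,y^2).$$
Here $a$ changes the sign of $x$ and fixes $y$, while $s$ exchanges $x$
and $y$. The central element $c$ changes both signs. The relations
\eqref{eq:E} say that $E=R\#k\mathbb D$.

The space $kx\oplus ky$ is a Yetter--Drinfeld module over $\mathbb D$,
with $x$ of degree $a$ and $y$ of degree $b$. In its tensor algebra,
$x^2$ and $y^2$ are primitive and span a Yetter--Drinfeld submodule. So
$E$ is a pointed Hopf algebra, namely the bosonization of $R$.

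\begin{prop}\label{prop:E}
The algebra $E$ is affine, noetherian and prime, of GK-dimension one and
PI degree $8$. Let $\zeta=(xy-yx)c$, $B_E=k[\zeta]$ and $C_E=k[\zeta,c]$.
Then:
\begin{enumerate}
\item[$(a)$] $C_E$ is a Hopf subalgebra isomorphic to
$\Oc(\GA\rtimes\mu_2)$, and $\Delta(B_E)\subseteq B_E\ot C_E$.
\item[$(b)$] $E$ is a finitely generated right $B_E$-module with $B_E$ as
a direct summand, and $EB_E^+$ is a two-sided ideal of finite
codimension.
\end{enumerate}
\end{prop}

\begin{proof}
The alternating words in $x$ and $y$ form a basis of $R$. It follows that
$t=xy+yx$ is central in $R$, and that $1,x,y,xy$ is a basis of $R$ over
$k[t]$. The assignment $x\mapsto e_{12}$, $y\mapsto te_{21}$ identifies
$R'=R\ot_{k[t]}k(t)$ with $M_2(k(t))$.

Let $z=xy-yx$ and $w=x+y$. Then $z^2=t^2$ and $w^2=t$. The element $z$
anticommutes with $x$ and $y$, while $wx=yw$ and $wy=xw$. Hence
$\zeta=zc$ and $\omega=ws$ centralize $R$. Since $cw=-wc$ and $sz=-zs$,
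we get
$$\zeta^2=t^2,\qquad\omega^2=t,\qquad
\zeta\omega=-zw\,cs=wz\,cs=-\omega\zeta.$$
Therefore $Q=R'\#k\langle c,s\rangle$ is the tensor product over $k(t)$
of $R'$ and the quaternion algebra generated by $\zeta$ and $\omega$. So
$Q$ is central simple of degree $4$. The element $a$ normalizes $Q$ and
sends $t$ to $-t$. By Lemma \ref{lem:simple}, $Q\oplus Qa$ is central
simple of degree $8$. Now $E$ is free of finite rank over the central
subalgebra $k[t^2]$, and $E\ot_{k[t^2]}k(t^2)=Q\oplus Qa$. This proves the
first assertion.

$(a)$ We have
\begin{align*}
\Delta(xy)&=xy\ot1+xb\ot y+ay\ot x+c\ot xy,\\
\Delta(yx)&=yx\ot1+bx\ot y+ya\ot x+c\ot yx.
\end{align*}
As $bx=xb$ and $ay=ya$, it follows that $\Delta(z)=z\ot1+c\ot z$. Hence
$\Delta(\zeta)=\zeta\ot c+1\ot\zeta$. The elements $\zeta$ and $c$
commute, and the $\zeta^ic^j$, $i\ge0$, $j=0,1$, are linearly
independent. This gives $(a)$.

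$(b)$ Since $\zeta^2=t^2$, the $B_E$-module $E$ is finitely generated and
torsion-free. It is graded by the degree in $x$ and $y$, so it has a
homogeneous basis that contains $1$. Finally, $\zeta$ commutes with $R$
and anticommutes with $a$ and $s$. So $EB_E^+=E\zeta$ is a two-sided
ideal, and it has finite codimension.
\end{proof}

\section{Determining commutative Hopf subalgebras}\label{sec:determ}

We now compare an arbitrary commutative Hopf subalgebra with the one
constructed above, by means of its image in a finite-dimensional
quotient.

\begin{prop}\label{prop:determ}
Let $M$ be $O_2$ or $\GA\rtimes\mu_n$, $n\ge2$. Let $H$ be a Hopf algebra,
$C\simeq\Oc(M)$ a Hopf subalgebra, and $B\subseteq C$ a subalgebra such
that
\begin{enumerate}
\item[(i)] $B$ is a domain and $\Delta(B)\subseteq B\ot C$;
\item[(ii)] $B$ is a direct summand of $H$ as a right $B$-module;
\item[(iii)] $HB^+$ is a two-sided ideal of finite codimension.
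\end{enumerate}
Then every infinite-dimensional commutative Hopf subalgebra $A$ of $H$
satisfies $A\cap C\simeq\Oc(M)$. If $H$ is also prime and noetherian, then
$k$ is its only commutative normal Hopf subalgebra.
\end{prop}

\begin{proof}
By (i), $\Delta(B^+)\subseteq B^+\ot H+1\ot B^+$. So by (iii), the quotient
$\overline H=H/HB^+$ is a finite-dimensional bialgebra. Let
$\pi:H\to\overline H$ be the projection. The image $\pi(A)$ is a
finite-dimensional quotient bialgebra of a commutative Hopf algebra. It
is therefore the Hopf algebra of functions on a finite group $\Phi$ of
characters of $A$.

The group $\Phi$ acts on $A$ through the algebra automorphisms
$(\chi\ot\id)\Delta$, $\chi\in\Phi$. Its invariants are
$$A^\Phi=\{h\in A:\ (\pi\ot\id)\Delta(h)=1\ot h\}.$$
Lemma \ref{lem:coinv} gives $A^\Phi\subseteq B$.

Suppose that $A^\Phi=k$. Then every element of $A$ is a root of a monic
polynomial of degree $|\Phi|$ over $k$. As $A$ is reduced, each finitely
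generated subalgebra is isomorphic to some $k^d$. Such an algebra is
generated by one element, so $d\le|\Phi|$. This contradicts
$\dim A=\infty$.

Hence $A\cap C$ contains a nonscalar element of the domain $B$, and so it
is an infinite-dimensional Hopf subalgebra of $C$. Thus
$A\cap C=\Oc(M/N)$ for a finite normal subgroup $N$. The identity
component $M^\circ$ centralizes $N$, and it is its own centralizer in
$M$. So $N\subseteq M^\circ$. If $M^\circ=\GA$, then $N=1$. If
$M^\circ=\GM$, then $N=\mu_d$ for some $d$, and $O_2/\mu_d\simeq O_2$.
This proves the first claim.

Now let $H$ be prime and noetherian, and let $A\ne k$ be a commutative
normal Hopf subalgebra. If $\dim A<\infty$, then $A$ is the algebra of
functions on a nontrivial finite group. Otherwise $A$ contains a copy of
$\Oc(M)$, and $M$ is disconnected. In both cases $A$ has an idempotent
other than $0$ and $1$, contrary to Lemma \ref{lem:idem}.
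\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As an algebra $H_\D$ equals $H_0$, so $(a)$ is part of Proposition
\ref{prop:prime}. It is a finite module over $B$, and hence over $C$. By
Propositions \ref{prop:prime} and \ref{prop:C}, the hypotheses of
Proposition \ref{prop:determ} hold with $M=\Ga_\alpha$. This gives $(b)$
and $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liu}]
Part $(a)$ follows from Examples \ref{ex:add} and \ref{ex:mult}. Part
$(b)$ follows from Propositions \ref{prop:E} and \ref{prop:determ}. None
of these Hopf algebras has a commutative normal Hopf subalgebra other
than $k$, so none of them fits into a sequence \eqref{eq:liu}.

For $(c)$, let $H$ be $E$ or $H_\D$. A nonzero primitive element of $H$
would generate a Hopf subalgebra $\Oc(\GA)$. A group-like element of
infinite order would generate a Hopf subalgebra $\Oc(\GM)$. Both are
infinite-dimensional domains, so neither contains the coordinate algebra
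of a disconnected group. By Proposition \ref{prop:determ}, $H$ has no such
elements.

The group-like elements of a Hopf algebra form the group of isomorphism
classes of invertible comodules. The primitive elements form the space
$\operatorname{Ext}^1(k,k)$ in the category of comodules. A tensor
equivalence preserves both. So $H'$ has neither a nonzero primitive
element nor a group-like element of infinite order.
\end{proof}

\begin{obs}
Up to finite normal subgroups, Theorem \ref{thm:liu}~$(a)$ realizes every
one-dimensional group that the conjecture excludes. Indeed, let $M$ be an
affine algebraic group of dimension one, $Z$ the centralizer of
$M^\circ$, and $d=[Z:M^\circ]$. The transfer $Z\to M^\circ$,
$z\mapsto z^d$, is a surjective homomorphism whose kernel is finite and
normal in $M$. After dividing by this kernel, $M$ is an extension of a
finite subgroup of $\operatorname{Aut}(M^\circ)$ by $M^\circ$. The
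extension splits if $M^\circ=\GA$. If $M^\circ=\GM$, it splits after
dividing by $\{\pm1\}$. So $M$ has a quotient isomorphic to $\GA$, $\GM$,
$\GA\rtimes\mu_n$ or $O_2$.
\end{obs}

\begin{obs}
Our examples are finite modules over commutative Hopf subalgebras that
are neither normal nor domains. We do not know whether every prime affine
Hopf algebra of GK-dimension one is a finite module over some commutative
Hopf subalgebra. This seems to us the natural replacement for Liu's
conjecture.
\end{obs}

\end{document}
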